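\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sets}{\mathcal{S}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Paragraph}[1]{\medskip\noindent\textbf{#1.}}
\setlist[enumerate]{label=(\arabic*),itemsep=2pt}

\title{A Short Proof of the Hardness of Seed Selection\\
in the Heterogeneous Moran Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Heterogeneous Moran process}, mutants and residents compete on a
network, and each agent reproduces at a rate that depends on its type and its
location. \emph{Seed selection} asks where to put $k$ initial mutants so that
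they are most likely to take over. Petsinis, Pavlogiannis, Tkadlec and Karras
proved that it is $\NP$-hard to tell whether the best achievable probability is
close to $0$ or close to $1$. We give a shorter proof. We modify their reduction
from Set Cover so that a cover typically takes over without losing a single
mutant, while in the absence of a cover one resident typically overwrites the
whole network. Each case then comes down to comparing two rates. The same
argument gives their hardness theorem for mutant-biased networks. We also include
a short proof of their greedy approximation guarantee.
\end{abstract}

\section{Introduction}

Whether a new mutation or opinion prevails in a population depends on where it
first appears. Choosing the best starting points is a basic optimization problem
on networks, best known in the form of influence maximization~\cite{KKT03}.

In evolutionary dynamics, the usual model of such a contest is the Moran
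process~\cite{Moran58} on a graph~\cite{LHN05}: agents reproduce in proportion to
their fitness and overwrite their neighbors until one type remains. Several
variants let fitness vary with location~\cite{MP14,BKPRT22}. Petsinis,
Pavlogiannis, Tkadlec and Karras~\cite{PPTK24} studied seed selection in the
\emph{Heterogeneous} process, where each node has its own mutant fitness and its
own resident fitness. Their main theorem says that a maximum fixation probability
of at most $\varepsilon$ is $\NP$-hard to distinguish from one above
$1-\varepsilon$. We know of no other proof of this theorem.

\Paragraph{Contributions}
We give new proofs of the three theorems of~\cite{PPTK24}, keeping their
numbering.
\begin{enumerate}
\item Our main contribution is a short, elementary proof of the inapproximability
theorem (Theorem~\ref{thm:general}). The only outside result it uses is the
$\NP$-hardness of Set Cover.
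\item Different parameters in the same proof give $\NP$-hardness on mutant-biased
graphs, with the original threshold (Theorem~\ref{thm:biased}).
\item Separately, we note that a classical construction of Harris~\cite{Harris78}
can replace the four-way coupling behind the greedy guarantee
(Theorem~\ref{thm:greedy}).
\end{enumerate}

\Paragraph{Technical Challenges}
The reduction of~\cite{PPTK24} has a node for each set and each element. Mutants
are fast on sets and slow on elements, and all residents have fitness $1$. Even
when the seeds form a cover, resident sets therefore recapture elements many
times before fixation. The original proof tracks these setbacks with an auxiliary
Markov chain. It then solves the resulting nested bound for the parameters, using
two further analytic lemmas. We avoid this work by changing the instance in two
ways.
\begin{enumerate}
\item \emph{Resident sets become the slowest agents of all.} With high probability
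there are then no setbacks, so there is nothing to track.
\item \emph{Every element points to every other node.} Resident sets are now too
slow to remove mutant elements. The new edges let a single uncovered element
remove all mutants in one sweep.
\end{enumerate}
After these changes, each of the two bounds depends on just one parameter, whose
value can be read off directly.

The set--element graph, the mutant fitnesses, the role of an uncovered element,
and the comparison of competing rates all come from~\cite{PPTK24}. Kempe et
al.~\cite{KKT03} had earlier reduced Set Cover to seed selection in cascade
models. Racing a prescribed sequence of replacements against a rare mutant birth
appears in the analysis of the biased Voter process by Durocher et
al.~\cite[Lemma~6]{DKPT22}.

\section{Preliminaries}

We recall the model of~\cite{PPTK24} and one standard fact about competing events.

\Paragraph{Fitness graphs}
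Let $G=(V,E,w)$ be a strongly connected directed graph on $n$ nodes, where the
edges leaving each node have positive weights that sum to $1$. A \emph{fitness
graph} $\G=(G,(m,r))$ gives every node $u$ a mutant fitness $m(u)>0$ and a
resident fitness $r(u)>0$. It is \emph{mutant-biased} if $m(u)\ge r(u)$ for all
$u$. Input numbers are rationals written in binary.

\Paragraph{The Heterogeneous Moran process}
The state of the process is the set $X\subseteq V$ of mutant nodes, called a
\emph{configuration}; the other nodes are resident. Write $f_X(u)=m(u)$ for
$u\in X$ and $f_X(u)=r(u)$ for $u\notin X$. Each step picks an edge $(u,v)$ with
probability proportional to its \emph{rate} $f_X(u)\,w(u,v)$ and gives $v$ the
type of $u$. We denote this step by $u\to v$ and say that $u$ \emph{reproduces},
even if $v$ already had that type. The steps in which $u$ reproduces have total
rate $f_X(u)$.

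\Paragraph{The seed-selection problem}
Started from a \emph{seed set} $S\subseteq V$, the process almost surely reaches
$V$ (\emph{fixation}) or $\emptyset$ (\emph{extinction}). Let $\fp_\G(S)$ be the
probability of fixation. An instance of seed selection is a pair $(\G,k)$, and its
value is
\[
\fp^*(\G,k)=\max_{S\subseteq V,\ |S|\le k}\fp_\G(S).
\]

\Paragraph{Races}
In a \emph{race}, we call some steps \emph{good} and some other steps \emph{bad},
possibly depending on the current configuration. We run the process until the
first good or bad step, and we \emph{win} if that step is good.

\begin{lemma}\label{lem:race}
Suppose that, in every configuration that can occur during a race, the good steps
have positive total rate, and the total rate of the bad steps is at most $c$ times
as large. Then the race is won with probability at least $1/(1+c)$.
\end{lemma}
\begin{proof}
There are finitely many configurations, so the race ends almost surely.
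Conditioned on the time of its last step and the configuration just before it,
that step is good or bad in proportion to the two total rates.
\end{proof}

By the Markov property, up to $n$ such races in succession are all won with
probability at least $(1+c)^{-n}$. For $c>0$, Bernoulli's inequality gives
$(1+c)^{-n}>1-nc$.

\section{Hardness of Optimization}\label{sec:hardness}

We reduce from Set Cover, which is $\NP$-hard~\cite{Karp72}: given a family
$\Sets$ of subsets of a universe $\U$ and a number $k$, decide whether at most $k$
members of $\Sets$ cover $\U$. We may assume that $\U$ and all members of $\Sets$
are nonempty.

The graph has a node for each \emph{set} in $\Sets$ and a node for each
\emph{element} of $\U$. A set points to its elements, and an element points to all
other nodes, so the graph is strongly connected. The edges leaving a node have
equal weights. Given parameters $x\ge 1\ge y>0$, the fitnesses are as follows.
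\begin{center}
\begin{tabular}{cccc}
\toprule
mutant set & resident element & mutant element & resident set\\
\midrule
$x$ & $1$ & $y$ & $y/x$\\
\bottomrule
\end{tabular}
\end{center}
This defines the fitness graph $\G$. The budget remains $k$.

\begin{lemma}\label{lem:main}
The fitness graph $\G$ satisfies the following bounds.
\begin{enumerate}
\item If there is no cover of size at most $k$, then every $S\subseteq V$ with
$|S|\le k$ has
\[
\fp_\G(S)\le 1-\bigl(1+n(n-1)y\bigr)^{-n}<n^3y.
\]
\item If $S\subseteq\Sets$ is a cover, then
\[
\fp_\G(S)\ge\bigl(1+n^2/x\bigr)^{-n}>1-n^3/x.
\]
\end{enumerate}
\end{lemma}

Both hardness theorems follow by substitution.

\begin{theorem}\label{thm:general}
Fix $0<\varepsilon<1/2$. Distinguishing $\fp^*(\G,k)\le\varepsilon$ from
$\fp^*(\G,k)>1-\varepsilon$ is $\NP$-hard.
\end{theorem}
\begin{proof}
Fix an integer $L\ge1/\varepsilon$, and take $x=Ln^3$ and $y=1/x$. The instance
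can be built in polynomial time. By Lemma~\ref{lem:main}, its value is above
$1-\varepsilon$ if a cover of size at most $k$ exists, and below $\varepsilon$
otherwise.
\end{proof}

\begin{theorem}\label{thm:biased}
Distinguishing $\fp^*(\G,k)\le1-n^{-2n}$ from $\fp^*(\G,k)>1-n^{-2n}$ is
$\NP$-hard, even when $\G$ is mutant-biased.
\end{theorem}
\begin{proof}
Take $y=1$, which makes $\G$ mutant-biased, and $x=n^{2n+3}$, which has
$O(n\log n)$ bits. Apply Lemma~\ref{lem:main}, using $1+n(n-1)\le n^2$.
\end{proof}

It remains to prove the lemma. For the upper bound, one resident element
overwrites first the sets and then the elements.

\begin{proof}[Proof of Lemma~\ref{lem:main}, Item 1]
Some element $v$ is neither a seed nor a member of a seeded set. Otherwise,
replacing each seeded element by a set containing it would give a cover of size at
most $k$. (Here we assume that every element belongs to some set, since Set Cover
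is trivial if not.)

List the nodes other than $v$ as $u_1,\dots,u_{n-1}$, with the sets first, and run
$n-1$ races in succession. In race $i$, the step $v\to u_i$ with $v$ resident is
good, and every reproduction of a mutant element is bad. As long as no bad step
has occurred:
\begin{itemize}[nosep]
\item no resident set turns mutant, since only elements point to sets;
\item hence $v$ stays resident, since the sets pointing to $v$ start as residents.
\end{itemize}
Thus the good step has rate $1/(n-1)$, and the bad steps have total rate at most
$ny$. By Lemma~\ref{lem:race}, all races are won with probability at least
$(1+n(n-1)y)^{-n}$.

Suppose they are. Each set is resident from the end of its race onward. Once the
races for the sets are over, no mutant reproduces at all, so the remaining races
make every element resident. The mutants are then extinct.
\end{proof}

For the lower bound, the mutants fixate without ever losing a node.

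\begin{proof}[Proof of Lemma~\ref{lem:main}, Item 2]
Call a step good if it adds a mutant and bad if it removes one. All other steps
leave the configuration unchanged. Consider a configuration $X$ with
$S\subseteq X\ne V$.
\begin{itemize}
\item \emph{Some element is resident.} A set in $S$ points to it, so the good rate
is at least $x/n$. Every resident has fitness at most $1$, so the bad rate is at
most $n$.
\item \emph{All elements are mutant.} Some set is resident and every element
points to it, so the good rate is at least $y/n$. Every resident is a set, so the
bad rate is at most $ny/x$.
\end{itemize}
In both cases Lemma~\ref{lem:race} applies with $c=n^2/x$. A win enlarges $X$ and
so preserves $S\subseteq X$. Hence at most $n$ consecutive wins lead to fixation,
and $\fp_\G(S)\ge(1+n^2/x)^{-n}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:general} and~\ref{thm:biased}. As
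in~\cite{PPTK24}, the edge weights are uniform, and the fitness ratios in
Theorem~\ref{thm:general} are polynomial in $n$. The original instances are also
bipartite and have $r\equiv1$, although neither theorem requires this.
Appendix~\ref{sec:app} recovers these two properties by a short additional
argument.

\section{Monotonicity and Submodularity}

This section is independent of the previous one. Recall that a set function $g$ is
\emph{submodular} if $g(S)+g(T)\ge g(S\cup T)+g(S\cap T)$ for all $S$ and $T$. We
use Harris's representation of voter-type processes by random maps that preserve
unions~\cite{Harris78}, and then average coverage functions as in~\cite{KKT03}.
Mutant fitness is split into a neutral part and a surplus, as in the node
duplication of~\cite{DKPT22}.

\begin{lemma}\label{lem:submodular}
If $\G$ is mutant-biased, then $\fp_\G$ is monotone and submodular.
\end{lemma}
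\begin{proof}
Let $M=\sum_u m(u)$. Draw independent random updates, where each edge $(u,v)$
contributes two possible updates:
\begin{itemize}[nosep]
\item with probability $r(u)w(u,v)/M$, give $v$ the type of $u$;
\item with probability $(m(u)-r(u))w(u,v)/M$, make $v$ mutant if $u$ is mutant,
and otherwise do nothing.
\end{itemize}
Let $Y_t(S)$ be the result of applying the first $t$ updates to $S$. In
configuration $X$, node $u$ overwrites a neighbor $v$ of the opposite type with
probability $f_X(u)w(u,v)/M$. So the sequence of configuration changes has the
same law as in the Moran process. In particular, $Y_t(S)$ ends at $V$ with
probability $\fp_\G(S)$, and at $\emptyset$ otherwise.

Every update fixes $\emptyset$ and preserves unions, so
$Y_t(S)=\bigcup_{u\in S}Y_t(\{u\})$. Fix a node $z$ and let
$R_t=\{u: z\in Y_t(\{u\})\}$, a random set that does not depend on $S$. Then
\[
\fp_\G(S)=\lim_{t\to\infty}\Prob[z\in Y_t(S)]
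=\lim_{t\to\infty}\Prob[S\cap R_t\ne\emptyset].
\]
For each fixed $R$, the indicator of $S\cap R\ne\emptyset$ is monotone and
submodular in $S$. Averages and limits preserve both properties.
\end{proof}

The Greedy algorithm starts from $\emptyset$ and, $k$ times, adds a node that
increases the objective the most. For a monotone submodular objective $g$ with
$g(\emptyset)=0$, its output has value at least
$(1-1/e)\max_{|S|\le k}g(S)$~\cite{NWF78}. Together with
Lemma~\ref{lem:submodular}, this proves the third theorem.

\begin{theorem}\label{thm:greedy}
If $\G$ is mutant-biased, then Greedy returns a seed set with fixation probability
at least $(1-1/e)\fp^*(\G,k)$.
\end{theorem}

\section{Conclusion}

With four fitness levels, the inapproximability of seed selection follows from two
sequences of at most $n$ races: one in which the mutants only gain ground, and one
in which a single resident removes them all. The argument relies on fitness
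varying between nodes. It therefore does not answer the question of~\cite{PPTK24}
whether seed selection is hard in the Standard Moran process.

\appendix
\section{Appendix}\label{sec:app}

Nothing above depends on this appendix. Here we show that the original instances
of~\cite{PPTK24} also have a short analysis. Obtain $\G'$ from the graph $\G$ of
Section~\ref{sec:hardness} by deleting the edges between elements, making the
weights uniform again, and setting $r\equiv1$. As before, every element belongs to
some set, so $\G'$ is strongly connected. Setbacks now do occur. We account for
them with a potential function, a standard tool for the Moran
process~\cite{DGMRSS14}.

\begin{lemma}\label{lem:original}
Item~1 of Lemma~\ref{lem:main} holds for $\G'$. Moreover, every cover
$S\subseteq\Sets$ has $\fp_{\G'}(S)\ge1-n^5/(xy)$.
\end{lemma}
\begin{proof}
For the upper bound, change only the races in which $u_i$ is an element. The good
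step is now $A\to u_i$ for a fixed set $A$ containing $u_i$, which is resident by
then. Every good step has rate at least $1/(n-1)$, and the rest of the proof is
unchanged.

For the lower bound, let $a=n^4/(xy)$ and $b=n^2/x\le a$. We may assume $na<1$.
Assign cost $1$ to the sets in $S$, cost $a$ to the other sets, and cost $b$ to
the elements. Let $\Psi(X)$ be the total cost of the resident nodes, so that
$\Psi(S)\le na$. Stop the process once $\Psi=0$ or $\Psi\ge1$. This happens almost
surely, because $\Psi(V)=0$ and $\Psi(\emptyset)\ge1$.

Before stopping we have $S\subseteq X\ne V$. Let $D$ be the sum, over all steps,
of the rate times the change in $\Psi$. The expected change of $\Psi$ is a
positive multiple of $D$. Only residents can increase $\Psi$, and their total rate
is at most $n$.
\begin{itemize}
\item If some element is resident, a set in $S$ overwrites it at rate at least
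$x/n$. All costs are at most $1$, so $D\le n-bx/n=0$.
\item If all elements are mutant, some resident set outside $S$ is overwritten at
rate at least $y/n$. All residents are sets and point only to elements, so
$D\le nb-ay/n=0$.
\end{itemize}
Thus the stopped potential is a bounded nonnegative supermartingale. By optional
stopping, it ends at a value of at least $1$ with probability at most
$\Psi(S)\le na$. Otherwise it ends at $0$, which is fixation.
\end{proof}

Taking $y=1/(Ln^3)$ and $x=2L^2n^8$ proves Theorem~\ref{thm:general} for bipartite
graphs with $r\equiv1$. Taking $y=1$ and $x=2n^{2n+5}$ does the same for
Theorem~\ref{thm:biased}. As observed in~\cite{PPTK24}, the latter instances
belong to the Positional Moran process~\cite{BKPRT22}, with the sets as active
nodes.

\end{document}
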